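\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,enumerate,mathrsfs}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\bfd}{\boldsymbol{d}}
\newcommand{\Graphs}{\mathbf{Graphs}}
\newcommand{\Fields}{\mathbf{Fields}}
\newcommand{\Ord}{\mathbf{Ord}}
\newcommand{\pui}[1]{#1\langle\!\langle t\rangle\!\rangle}
\newcommand{\res}{\mathord{\upharpoonright}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

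\begin{document}

\title{Functors from graphs to henselian and real closed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a fully faithful functor from graphs to fields whose values all satisfy a single complete decidable theory, and which sends every morphism to an elementary embedding. The same method embeds the category of linearly ordered structures fully into the real closed fields, and into the $p$-adically closed fields. In particular, the automorphism groups of real closed fields are exactly the left-orderable groups. The functors on countable graphs, and from countable ordered graphs to real closed fields, are computable and can be inverted with one Turing jump; for real closed fields the jump is unavoidable. We also prove that ordered fields are complete in the sense of Hirschfeldt, Khoussainov, Shore, and Slinko.
\end{abstract}

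\maketitle

%****************************************************************************
\section{Introduction}

\subsection{Functors from graphs to fields}

Write $\Graphs$ for the category of graphs and embeddings, and $\Fields$ for the category of fields and all field homomorphisms. Fried and Koll\'ar \cite{FK} found a fully faithful functor $\Graphs\to\Fields$. Miller, Poonen, Schoutens, and Shlapentokh \cite{MPSS} found one that is computable and has a computable inverse. Their graph is definable in their field, so the theory of the field is at least as complicated as that of the graph. We show that full faithfulness is compatible with the first-order theory seeing nothing of the graph.

\begin{theorem}\label{T:graphs}
There exist a complete decidable theory $\Theta$ of fields and a fully faithful functor $\FF\colon\Graphs\to\Fields$ such that every $\FF(G)$ is a model of $\Theta$ and every $\FF(g)$ is an elementary embedding.
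\end{theorem}

The fields $\FF(G)$ are henselian of characteristic $0$. One cannot take $\Theta$ to be the theory of real closed fields, because no ordered field has an automorphism of order $2$ (compare \cite[\S8]{MPSS}). It turns out that the ordering is the only obstruction. For a countable relational language $\calL$ containing $<$, let $\Ord(\calL)$ be the category of $\calL$-structures in which $<$ is a linear order, with embeddings as morphisms.

\begin{theorem}\label{T:ordered}
There exists a fully faithful functor $\FF\colon\Ord(\calL)\to\Fields$ whose values are real closed. For each prime $p$, there is also one whose values are $p$-adically closed. In both cases $\FF(S)$ has cardinality and transcendence degree $\#S+\aleph_0$.
\end{theorem}

The real closed fields themselves form a full subcategory of some $\Ord(\calL)$. So a category admits a fully faithful functor to real closed fields if and only if it admits one to some $\Ord(\calL)$.

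\begin{corollary}\label{C:groups}
\hfill
\begin{enumerate}[\upshape (a)]
\item A group is isomorphic to the automorphism group of a real closed field if and only if it is left-orderable.
\item A topological group is isomorphic to the automorphism group of a countable real closed field if and only if it is isomorphic to a closed subgroup of $\Aut(\Q,<)$.
\item For every infinite cardinal $\kappa$, there are a non-archimedean real closed field and a $p$-adically closed field, each of transcendence degree $\kappa$, with no endomorphism except the identity.
\end{enumerate}
\end{corollary}

Even the trivial group is delicate here. Rigid non-archimedean real closed fields were known in arbitrarily large cardinalities \cite{MeS} and, very recently, in each transcendence degree from $2$ to $\aleph_1$ \cite{MaS,Lange,GMS}; see Section~\ref{S:related}.

\subsection{Computable functors}

Now restrict to structures with domain $\omega$. Computability of functors is meant in the sense of \cite{MPSS}, recalled in Section~\ref{S:cmt}.

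\begin{theorem}\label{T:computable}
Let $\FF$ be the functor of Theorem~\ref{T:graphs}, or the real closed functor of Theorem~\ref{T:ordered} restricted to ordered graphs. Let $G$ be an object with domain $\omega$.
\begin{enumerate}[\upshape (a)]
\item On objects with domain $\omega$, the functor $\FF$ is computable.
\item If $K$ is a copy of $\FF(G)$, then the Turing jump of $K$ computes a copy $G_1$ of $G$ and an isomorphism $\FF(G_1)\to K$.
\item If $\bfd'$ computes $G$, then $\bfd$ computes a copy of $\FF(G)$.
\end{enumerate}
\end{theorem}

No other construction of real closed fields can dispense with the jump (Proposition~\ref{P:sharp}). For ordered fields, however, no jump is needed (Proposition~\ref{P:ordered fields}).

\subsection{Computable model theory}

Hirschfeldt, Khoussainov, Shore, and Slinko \cite{HKSS} call a class of structures complete if, roughly, it realizes all degree spectra and computable dimensions. The main application in \cite{MPSS} is that fields are complete. Section~8 of that paper points out that its results do not give completeness of ordered fields. Levin \cite{Levin} showed that archimedean ordered fields are not complete, since their only finite computable dimension is $1$. Miller and Ocasio Gonz\'alez \cite{MO} left the degree spectra of ordered fields open.

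\begin{theorem}\label{T:complete}
The class of countable ordered fields is complete. In particular, for each $n$ with $1\le n\le\omega$ there is a computable ordered field of computable dimension $n$.
\end{theorem}

\begin{corollary}\label{C:spectra}
For every countable structure $\calA$ that is not automorphically trivial, there are a real closed field and a model of $\Theta$, each with degree spectrum $\{\bfd:\bfd'\in\Spec\calA\}$.
\end{corollary}

\begin{remark}
Our constructions use the exponential series, so they are confined to characteristic $0$, whereas the published version of \cite{MPSS} treats every characteristic. We also do not decide whether real closed fields realize all degree spectra.
\end{remark}

\subsection{Structure of the paper}

Section~\ref{S:notation} fixes terminology and discusses earlier work. Section~\ref{S:exp} contains the main device: a field with marked subsets is encoded in a henselian field by specifying which power series have an exponential there. Sections~\ref{S:graphs} and~\ref{S:closed} apply this to prove Theorems~\ref{T:graphs} and~\ref{T:ordered}. Section~\ref{S:computability} proves Theorem~\ref{T:computable}. Sections~\ref{S:ordered fields} and~\ref{S:consequences} treat ordered fields and prove Theorem~\ref{T:complete}. The appendix states the algebraic results that we quote.

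%****************************************************************************
\section{Notation and definitions}\label{S:notation}

\subsection{Graphs and structures}

Graphs are symmetric and irreflexive. An \defi{ordered graph} is a graph with a linear order on its vertices. An \defi{embedding} of relational structures is an isomorphism onto an induced substructure. Relation symbols have positive arity, and the empty structure is allowed. Automorphism groups carry the topology of pointwise convergence.

\subsection{Fields and valuations}

For a field $k$ of characteristic $0$, let $\pui{k}=\bigcup_n k((t^{1/n}))$ be the field of Puiseux series, and put $T=1/t$. Let $v$ be the $t$-adic valuation. We write $\OO$ and $\mm$ for its valuation ring and maximal ideal, in whichever subfield of $\pui{k}$ is under discussion. Put $\exp_n(X)=\sum_{j\le n}X^j/j!$, and $e^z=\lim_n\exp_n(z)$ for $z\in\mm$. A \defi{Hensel root} is the unique root in $\mm$ of a polynomial $f\in\OO[X]$ with $f(0)\in\mm$ and $f'(0)\notin\mm$.

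A field is \defi{PAC} if every geometrically integral variety over it has a rational point. It suffices to check this for affine plane curves \cite[\S11.2]{FJ}. In characteristic $0$, an extension $L/k$ is \defi{regular} if $k$ is algebraically closed in $L$.

\subsection{Computable model theory}\label{S:cmt}

A \defi{copy} of a countable structure $\calA$ is an isomorphic structure with domain $\omega$, and $\Spec\calA$ is the set of Turing degrees of its copies. The structure is \defi{automorphically trivial} if all permutations fixing some finite set pointwise are automorphisms. If it is not, then $\Spec\calA$ is closed upwards, by Knight's theorem \cite[Theorem~4.1]{Knight}. This applies to every infinite field.

A functor $\FF$ between categories of structures on $\omega$ is \defi{computable} if fixed Turing functionals compute $\FF(S)$ from $S$, and $\FF(g)$ from $g$ together with its source and target. A \defi{computable equivalence} is a pair of computable functors whose two composites are naturally isomorphic to the identity, by isomorphisms uniformly computable from the objects.

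The \defi{$\bfd$-computable dimension} of $\calA$ is the number of its computable copies up to $\bfd$-computable isomorphism. The \defi{degree spectrum} of a subset is the set of degrees of its images in computable copies. The subset is \defi{intrinsically c.e.}\ if all these images are c.e. A class is \defi{complete} \cite[Definition~1.21]{HKSS} if for each countable $\calA$ that is not automorphically trivial, the class contains a $K$ with $\Spec K=\Spec\calA$ which, if $\calA$ has a computable copy, also satisfies the following.
\begin{enumerate}[(C1)]
\item For every $\bfd$, the structures $K$ and $\calA$ have the same $\bfd$-computable dimension.
\item For every $x\in\calA$, some $(K,a)$ has the same computable dimension as $(\calA,x)$.
\item For every $S\subseteq\calA$, some $U\subseteq K$ has the same degree spectrum as $S$, and is intrinsically c.e.\ if $S$ is.
\end{enumerate}
Graphs are complete \cite[Theorem~3.1]{HKSS}.

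\subsection{Related work}\label{S:related}

Dugas and G\"obel \cite{DG87} realized prescribed groups as automorphism groups of extensions of an arbitrary field. Cherlin, van den Dries, and Macintyre \cite{CDM} coded graphs in the absolute Galois groups of PAC fields, and Ramsey \cite{Ramsey} has shown that this coding preserves many model-theoretic properties. There the theory of the field reflects the graph. PAC fields occur below only as residue fields, and they all have the same theory.

Shelah \cite{Shelah} constructed rigid non-archimedean real closed fields using $\diamondsuit$, and Mekler and Shelah \cite{MeS} obtained arbitrarily large ones in ZFC. Answering a question of Enayat, Marker and Steinhorn \cite{MaS} built one of transcendence degree $2$, by arranging that a certain $2$-type has only one realization. Lange \cite{Lange} reached every transcendence degree from $2$ to $\aleph_0$, and Ghioca, Marker, and Steinhorn \cite{GMS} reached $\aleph_1$. We also control the realizations of a $2$-type, namely that of $(t,e^t)$, but we do so by Ax's theorem \cite{Ax} and not by diagonalization. Counting transcendence degrees to exclude unintended exponentials is a familiar use of that theorem. The analogue of Corollary~\ref{C:groups}(a) for ordered abelian groups is due to G\"obel and Shelah \cite{GS}; the analogue for ordered fields goes back, as far as we know, to Dugas and G\"obel \cite{DG97}.

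Spectra of the form $\{\bfd:\bfd'\in\Spec\calA\}$ were obtained for differentially closed fields by Marker and Miller \cite{MM}, and for real closed fields built from linear orders in \cite{MO}. The proof of Theorem~\ref{T:computable}(c) uses the idea, found in both papers, of absorbing a wrong guess into a smaller subfield. Section~\ref{S:ordered fields} uses the functor of \cite{MPSS} and adapts the embedding into the reals given in \cite[\S8]{MPSS}. Numbered references to \cite{MPSS} are to its arXiv version of October 2015.

%****************************************************************************
\section{Exponentials}\label{S:exp}

\subsection{Construction}

A \defi{marked field} is a field $k$ of characteristic $0$ with only finitely many roots of unity, together with pairwise disjoint subsets $A_1,A_2,\ldots$, where
\[
 A_1=\{0,1,2,3,5\}.
\]
A morphism of marked fields is a field homomorphism that maps each $A_n$ into the corresponding set of the target.

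Let $\Lambda=\Lambda(k)\subseteq k(T)\cap\mm$ be the $k$-span of the functions $(T-a)^{-n}$ with $n\ge1$ and $a\in A_n$. Since the $A_n$ are disjoint, we have:
\begin{equation}\label{E:poles}
\text{each $z\in\Lambda$ vanishes at $T=\infty$, and each pole of $z$ of order $n$ lies in $A_n$.}
\end{equation}
Define
\[
 E(k)=k\bigl(t^q,\ e^z : q\in\Q,\ z\in\Lambda\bigr),
\]
and let $H(k)$ be the relative algebraic closure of $E(k)$ in $\pui{k}$. A morphism $\sigma\colon k\to k'$, applied to coefficients, maps $\Lambda(k)$ into $\Lambda(k')$. It therefore induces a homomorphism $H(\sigma)\colon H(k)\to H(k')$. Thus $H$ is a functor.

\subsection{Properties}

\begin{lemma}\label{L:henselian}
The field $H(k)$ is henselian, with residue field $k$ and value group $\Q$. It is the closure of $E(k)$ under the field operations and Hensel roots.
\end{lemma}

\begin{proof}
The first statement holds because $H(k)$ contains $k$ and all $t^q$ and is algebraically closed in the henselian field $\pui{k}$. The closure in the second statement is a henselian subfield over which $H(k)$ is algebraic and immediate. In residue characteristic $0$ such an extension is trivial.
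\end{proof}

It follows that $H$ preserves directed unions of marked fields.

\begin{lemma}\label{L:logs}
We have $\Lambda=\{z\in H(k)\cap\mm : e^z\in H(k)\}$.
\end{lemma}

\begin{proof}
One inclusion holds by definition. Suppose that $z$ lies in the right side but not in $\Lambda$. Choose $\Q$-linearly independent $z_1,\ldots,z_n\in\Lambda$ such that $z$ and $e^z$ are algebraic over $L=k(t,e^{z_1},\ldots,e^{z_n})$. Since $\Lambda$ is a $\Q$-vector space, $z,z_1,\ldots,z_n$ are linearly independent. By Theorem~\ref{A:Ax}, they and their exponentials generate a field of transcendence degree at least $n+2$ over $k$. But they are all algebraic over $L$, which has transcendence degree at most $n+1$.
\end{proof}

The next lemma recovers the marked field from $\Lambda$.

\begin{lemma}\label{L:recover}
\hfill
\begin{enumerate}[\upshape (a)]
\item The element $T$ is the only $s\in H(k)\setminus A_1$ with $1/(s-q)\in\Lambda$ for all $q\in A_1$.
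\item We have $k=\{a\in H(k): at\in\Lambda\text{ and }a^2t\in\Lambda\}$.
\item We have $A_n=\{a\in k:(T-a)^{-n}\in\Lambda\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Clearly $T$ has this property. Any such $s$ lies in $k(T)$ and has a pole at $\infty$, since $1/s\in\Lambda$. View $s$ as a map $\PP^1\to\PP^1$ of degree $d\ge1$ over an algebraic closure of $k$. For $b\in s^{-1}(A_1)$, let $r_b$ be the ramification index at $b$. Then $1/(s-s(b))$ has a pole of order $r_b$ at $b$, so $b\in A_{r_b}$ by \eqref{E:poles}. In particular, at most five of these points have $r_b=1$. The others have $r_b-1\ge r_b/2$, and $\sum r_b=5d$. Hurwitz's formula gives
\[
 2d-2\ \ge\ \sum_b(r_b-1)\ \ge\ \frac{5d-5}{2},
\]
so $d=1$. Thus $s$ is an affine map that permutes $A_1$. It has rational coefficients, so it preserves or reverses the order of $A_1$. Hence $s=T$ or $s=5-T$, and the latter sends $1$ to $4\notin A_1$.

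(b) Since $0\in A_1$, we have $kt\subseteq\Lambda$. Conversely, let $at,a^2t\in\Lambda$. Then $a\in k(T)$. Suppose that $a$ has a pole of order $m>0$ at $b$. If $b=\infty$, then $a^2t$ has a pole at $\infty$. If $b=0$, then $at$ has a pole of order $m+1\ge2$ at a point of $A_1$. For any other $b$, the functions $at$ and $a^2t$ have poles of orders $m$ and $2m$ at $b$. Each case contradicts \eqref{E:poles} and the disjointness of the $A_n$. So $a$ is constant.

(c) This is immediate from \eqref{E:poles}.
\end{proof}

\begin{proposition}\label{P:H}
Let $k$ and $k'$ be marked fields. Every field homomorphism $\varphi\colon H(k)\to H(k')$ with $\varphi(\mm)\subseteq\mm$ equals $H(\sigma)$ for a unique morphism $\sigma\colon k\to k'$.
\end{proposition}

\begin{proof}
If $v(x)>n$, then $x/t^n\in\mm$, so $v(\varphi(x))>n\,v(\varphi(t))$. Since $v(\varphi(t))>0$, this shows that $\varphi$ is continuous. Hence $\varphi(e^z)=e^{\varphi(z)}$ for $z\in\Lambda(k)$, and Lemma~\ref{L:logs} gives $\varphi(\Lambda(k))\subseteq\Lambda(k')$.

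Now apply Lemma~\ref{L:recover} to $k'$. Part (a) gives $\varphi(T)=T$. Part (b) then gives $\varphi(k)\subseteq k'$, and part (c) shows that $\sigma=\varphi|_k$ is a morphism of marked fields. By Lemma~\ref{A:roots}, $\varphi$ fixes every $t^{1/n}$. So the continuous maps $\varphi$ and $H(\sigma)$ agree on the dense subring $k[t^q:q\in\Q]$, and they are equal. Uniqueness holds because $H(\sigma)|_k=\sigma$.
\end{proof}

\subsection{Marking a structure}\label{S:marks}

Let $S$ be a structure in a countable relational language. List the relation symbols and their negations as $\rho_1,\rho_2,\ldots$. Suppose that a field contains elements $x_i$ $(i\in S)$ algebraically independent over $\Q$. Put
\[
 A_2=\{x_i:i\in S\},\qquad
 A_{2m+2}=\Bigl\{m+\sum_{\nu=1}^r2^\nu x_{i_\nu}: S\models\rho_m(i_1,\ldots,i_r)\Bigr\}\quad(m\ge1),
\]
with $A_{2m+2}=\emptyset$ if the list has fewer than $m$ terms. These sets are pairwise disjoint and do not meet $\Q$. Binary expansion of the coefficients recovers $(i_1,\ldots,i_r)$ from $\sum2^\nu x_{i_\nu}$. This proves the following.

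\begin{lemma}\label{L:marks}
Let two fields be equipped in this way, using structures $S$ and $S'$. A homomorphism $\sigma$ between them respects all $A_n$ with $n$ even if and only if there is an embedding $g\colon S\to S'$ with $\sigma(x_i)=x_{g(i)}$ for all $i$. \qed
\end{lemma}

%****************************************************************************
\section{The functor on graphs}\label{S:graphs}

\subsection{Construction}

Given a graph $G$, let $P_0=\Q(x_i:i\in G)$ be purely transcendental. Given $P_n$, let $C_n$ be the set of absolutely irreducible $f\in P_n[X,Y]$ of degree at least $2$ with lexicographically leading coefficient $1$. Let $P_{n+1}$ be obtained by adjoining independent generic points $(\xi_{n,f},\eta_{n,f})$ of the curves $f=0$. That is, $P_{n+1}$ is the fraction field of $\bigotimes_{f\in C_n}P_n[X,Y]/(f)$, the tensor product being over $P_n$. Put $P(G)=\bigcup_nP_n$.

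Since the curves are geometrically integral, $P(G)$ is regular over the field generated over $P_n$ by any set of the points $(\xi_{n,f},\eta_{n,f})$. It is likewise regular over the field generated by any set of the $x_i$. In particular it is regular over $\Q$, so its roots of unity are $\pm1$.

Define $A_n$ for even $n$ as in Section~\ref{S:marks}, and put
\[
 A_{4n+3}=\{\xi_{n,f}:f\in C_n\},\qquad A_{4n+5}=\{\eta_{n,f}:f\in C_n\}\qquad(n\ge0).
\]
Each $f\in C_n$ involves both variables and is not linear. So $\xi_{n,f}$ and $\eta_{n,f}$ are distinct and transcendental over $P_n$. Moreover, $\xi_{n,f}$ and $\eta_{n,h}$ are algebraically independent over $P_n$ when $f\ne h$. Thus the sets $A_n$ are disjoint, and $P(G)$ is a marked field.

An embedding $g\colon G\to G'$ induces a map on $P_0$, hence on $C_0$, hence on $P_1$, and so on. This gives a morphism $P(g)$ of marked fields. Define $\FF=H\circ P$. Both $P$ and $\FF$ preserve directed unions.

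\subsection{Properties}

\begin{lemma}\label{L:P}
\hfill
\begin{enumerate}[\upshape (1)]
\item The field $P(G)$ is PAC and Hilbertian.
\item For each embedding $G\to G'$, the extension $P(G')/P(G)$ is regular.
\item The only element of $P(G)^\times$ that is an $n$th power for every $n$ is $1$.
\item The functor $P$, from graphs to marked fields, is fully faithful.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A geometrically integral affine plane curve over $P(G)$ is defined over some $P_n$, and has a point over $P_{n+1}$. So $P(G)$ is PAC. Now take finitely many irreducible $h_j\in P(G)[X,Y]$ of positive degree in $Y$, and a nonzero $h_0\in P(G)[X]$, all defined over $P_n$. Let $\xi=\xi_{n,f}$ for $f=X^2-Y$. Then $\xi$ is transcendental over $P_n$, so $h_0(\xi)\ne0$ and each $h_j(\xi,Y)$ is irreducible over $P_n(\xi)$. It remains irreducible over the regular extension $P(G)$ of $P_n(\xi)$.

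(2) The extension $P_0(G')/P_0(G)$ is purely transcendental. To pass from $P_{n+1}(G)$ to $P_{n+1}(G')$, one first extends constants from $P_n(G)$ to $P_n(G')$ and then adjoins further independent generic points. By induction both steps are regular. Take the union over $n$.

(3) Let $a$ be such an element, and suppose that $a\notin\Q$. If $a\in P_0$, let $L_0=\Q$, and let $L\ni a$ be generated by finitely many $x_i$. If $a\in P_{n+1}\setminus P_n$, let $L_0=P_n$, and let $L\ni a$ be generated over $L_0$ by finitely many of the generic points. In either case $a$ is a nonconstant element of the function field $L/L_0$, so it has nonzero order at some prime divisor. But all roots of $a$ in $P(G)$ lie in $L$, a contradiction. So $a\in\Q$. Its roots in $P(G)$ are rational, whence $a=1$.

(4) Let $\sigma\colon P(G)\to P(G')$ be a morphism. By Lemma~\ref{L:marks}, it agrees with $P(g)$ on $P_0$ for a unique embedding $g$. Suppose that it agrees with $P(g)$ on $P_n$, and let $f\in C_n$. Then $f^\sigma\in C_n(G')$. The image of $(\xi_{n,f},\eta_{n,f})$ is a zero of $f^\sigma$ of the form $(\xi_{n,h},\eta_{n,h'})$. These coordinates are algebraically dependent over $P_n(G')$, so $h=h'$. Then $h$ divides $f^\sigma$, so $h=f^\sigma$. Thus $\sigma$ agrees with $P(g)$ on $P_{n+1}$.
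\end{proof}

\begin{lemma}\label{L:m for graphs}
Every field homomorphism $\varphi\colon\FF(G)\to\FF(G')$ maps $\mm$ into $\mm$.
\end{lemma}

\begin{proof}
Let $x\in\mm$ be nonzero, and let $c$ be the leading coefficient of the series $y=\varphi(x)$. For $\lambda\in\Q$, the element $1+\lambda x$ is a nonzero $n$th power for every $n$, by Hensel's lemma. The same then holds for $1+\lambda y$ and for its leading coefficient. By Lemma~\ref{L:P}(3), that coefficient is $1$.

If $v(y)<0$, the coefficient is $\lambda c$ for every $\lambda\ne0$. If $v(y)=0$, it is $1+\lambda c$ for all but at most one $\lambda$. Both are impossible, so $v(y)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:graphs}]
Lemma~\ref{L:m for graphs}, Proposition~\ref{P:H}, and Lemma~\ref{L:P}(4) show that $\FF$ is fully faithful. By Lemma~\ref{L:P}(1,2) and Theorem~\ref{A:PAC}, every $P(g)$ is elementary. By Lemma~\ref{L:henselian} and Theorem~\ref{A:AKE}, so is every $\FF(g)$.

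Consider the following axioms for a valued field: it is henselian; its value group is nontrivial and divisible; and its residue field is a Hilbertian PAC field of characteristic $0$ in which $\Q$ is algebraically closed. Every $\FF(G)$ satisfies them. They form a computable set, and by Theorems~\ref{A:PAC} and~\ref{A:AKE} they axiomatize a complete theory. That theory is therefore decidable. Let $\Theta$ be its reduct to the language of rings.
\end{proof}

%****************************************************************************
\section{The functor on ordered structures}\label{S:closed}

\subsection{Construction}

Let $k_0$ be the field of real algebraic numbers, or the field of algebraic elements of $\Q_p$. Given $S\in\Ord(\calL)$, let $\Gamma_S=\bigoplus_{i\in S}\Q\gamma_i$. Order it so that the sign of an element is the sign of its nonzero coefficient of largest index. Give the field $k_0(x_i^q:i\in S,\ q\in\Q)$ the monomial valuation $w$ that is trivial on $k_0$ and has $w(x_i)=\gamma_i$. Let $R(S)$ be its henselization.

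The residue field of $R(S)$ is $k_0$, so $k_0$ is algebraically closed in $R(S)$. In particular $R(S)$ has finitely many roots of unity. Mark it as in Section~\ref{S:marks}, counting $<$ among the relations, and with $A_n=\emptyset$ for odd $n\ge3$. An embedding $g$ preserves $<$, so $x_i^q\mapsto x_{g(i)}^q$ is an embedding of valued fields. It extends uniquely to an embedding $R(g)$ of the henselizations. Define $\FF=H\circ R$. Again $R$ and $\FF$ preserve directed unions.

Let $\hat w$ be the composite of $v$ and $w$ on $\FF(S)$. Its valuation ring $\OO_{\hat w}$ consists of the elements of $\OO$ whose residue has $w\ge0$, so $\mm\subseteq\OO_{\hat w}\subseteq\OO$. Both $(R(S),w)$ and $(\FF(S),\hat w)$ are henselian, with residue field $k_0$ and divisible value group. By Lemma~\ref{A:closed}, these fields are real closed or $p$-adically closed, according to the choice of $k_0$. By the same lemma, homomorphisms between them are elementary and respect $w$ and $\hat w$.

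\subsection{Properties}

\begin{lemma}\label{L:R}
The functor $R$, from $\Ord(\calL)$ to marked fields, is fully faithful.
\end{lemma}

\begin{proof}
Let $\sigma\colon R(S)\to R(S')$ be a morphism. By Lemma~\ref{L:marks}, there is a unique embedding $g$ with $\sigma(x_i)=x_{g(i)}$ for all $i$. The map $\sigma$ sends $k_0$ into itself and preserves its ordering or $p$-adic valuation. Since $\Q$ is dense in $k_0$, it is the identity there. By Lemma~\ref{A:roots}, $\sigma(x_i^q)=x_{g(i)}^q$ for all $q$. Since $\sigma$ respects $w$, the universal property of the henselization gives $\sigma=R(g)$.
\end{proof}

However large $S$ is, the field $R(S)$ contains no approximate exponentials:

\begin{lemma}\label{L:no exp}
There are no $z,y\in R(S)$ such that $z\ne0$, $w(z)>0$, and
\[
 w(y-\exp_n(z))\ge(n+1)\,w(z)\qquad\text{for all }n\ge0.
\]
\end{lemma}

\begin{proof}
Suppose that $z$ and $y$ exist. We may assume that $S$ is finite, of size $r$. Let $f\in\Q[X,Y]$ be nonzero. Since $e^X$ is transcendental over $\Q(X)$, we have $f(X,e^X)=cX^m+\cdots$ with $c\in\Q^\times$. Modulo elements of value at least $(m+1)w(z)$,
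\[
 f(z,y)\equiv f(z,\exp_m(z))\equiv cz^m.
\]
So $w(f(z,y))=m\,w(z)$. Thus $\Q(z,y)$ has transcendence degree $2$ and value group $\Z\,w(z)$. The field $R(S)$ has transcendence degree $r$ and value group of rational rank $r$. In passing from $\Q(z,y)$ to $R(S)$, the rational rank therefore grows by $r-1$, and the transcendence degree only by $r-2$. This contradicts Abhyankar's inequality \cite[\S3.4]{EP}.
\end{proof}

\begin{lemma}\label{L:m for closed}
Every field homomorphism $\varphi\colon\FF(S)\to\FF(S')$ maps $\mm$ into $\mm$.
\end{lemma}

\begin{proof}
We have $t\in\Lambda$, so $e^t\in\FF(S)$. Put $z=\varphi(t)$ and $y=\varphi(e^t)$. Since $\varphi$ respects $\hat w$, we have $\hat w(z)>0$, and $(y-\exp_n(z))/z^{n+1}\in\OO_{\hat w}$ for all $n$. In particular $z,y\in\OO$. If $z\notin\mm$, then the residues of $z$ and $y$ in $R(S')$ contradict Lemma~\ref{L:no exp}. So $z\in\mm$.

For any $x\in\mm$, some $x^N/t$ lies in $\mm\subseteq\OO_{\hat w}$. Then $\varphi(x)^N\in z\,\OO_{\hat w}\subseteq\mm$, so $\varphi(x)\in\mm$.
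\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:ordered}]
Lemma~\ref{L:m for closed}, Proposition~\ref{P:H}, and Lemma~\ref{L:R} give full faithfulness. The field $\FF(S)$ is algebraic over a field with $\#S+\aleph_0$ generators. It contains the algebraically independent elements $x_i$. It has infinite transcendence degree by Theorem~\ref{A:Ax}, since $\Lambda\supseteq k_0t$ has infinite dimension over $\Q$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:groups}]
(a) A group acting faithfully on a linear order is left-orderable: well-order the underlying set, and compare two group elements at the first point where they differ. This applies to the automorphism group of a real closed field.

Conversely, let $\Delta=\{\delta_\alpha:\alpha<\lambda\}$ be a group with a left-invariant order. Let $S$ be the ordered sum of the ordinal $\lambda$ and $\Delta$. Give it a predicate for $\lambda$ and the ternary relation $\{(\alpha,\delta,\delta\delta_\alpha):\alpha<\lambda,\ \delta\in\Delta\}$. An automorphism of $S$ fixes $\lambda$ pointwise, so it commutes with the right translations of $\Delta$, so it is a left translation. All left translations occur. Thus $\Aut\FF(S)\simeq\Aut S\simeq\Delta$.

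(b) The ordering of a countable real closed field is isomorphic to $(\Q,<)$, which gives one direction. Conversely, a closed subgroup of $\Aut(\Q,<)$ is the automorphism group of the expansion $S$ of $(\Q,<)$ by its orbits on tuples. The isomorphism $\Aut S\to\Aut\FF(S)$ is continuous because each element of $\FF(S)$ lies in $\FF(S_0)$ for some finite $S_0\subseteq S$. Its inverse is continuous because $\FF(g)(x_i)=x_{g(i)}$.

(c) Every set carries a binary relation whose only endomorphism is the identity \cite{VPH}. Take such a relation on $\kappa$, add the usual order, and apply $\FF$. In the real closed case $t$ is a nonzero infinitesimal.
\end{proof}

%****************************************************************************
\section{Computability}\label{S:computability}

In this section $\FF$ is one of the two functors in Theorem~\ref{T:computable}, and $k$ denotes $P(G)$ or the real closed field $R(G)$. We allow finite initial segments of $\omega$ as domains for $G$. To present a field on $\omega$, it suffices to enumerate terms that name all its elements and to decide equality of terms.

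\begin{proof}[Proof of Theorem~\ref{T:computable}(a)]
We first present $k$, uniformly in $G$. Absolute irreducibility is decidable over any presented field, by quantifier elimination for algebraically closed fields. Equality in $P_{n+1}$ is decided by reducing modulo the polynomials $f(\xi_{n,f},\eta_{n,f})$, which involve disjoint sets of variables. This presents $P(G)$, and $P(g)$ is computed on generators. The field $R(G)$ is the real closure of the $G$-computable ordered field $\Q(x_i:i\in G)$, so it is uniformly computable \cite{Madison}. Here $R(g)$ is computed by matching the roots of polynomials in increasing order. In both cases the sets $A_n$, and hence $\Lambda$, are uniformly c.e.\ in $G$.

If $z_1,\ldots,z_n\in\Lambda$ are $\Q$-linearly independent, then $t,e^{z_1},\ldots,e^{z_n}$ are algebraically independent over $k$, by Theorem~\ref{A:Ax}. Hence the elements $t^qe^z$, for $(q,z)\in\Q\times\Lambda$, are linearly independent over $k$. So $E(k)$ is the fraction field of the group algebra $k[\Q\times\Lambda]$, and equality in it is decidable.

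By Lemma~\ref{L:henselian}, each element of $H(k)$ is named by a term built from $E(k)$ by field operations and Hensel roots. By recursion on a term $y$, we can compute its Puiseux expansion to any precision, using Newton's method. We can also compute, using resultants, a polynomial
\[
 X^m(c_0+c_1X+\cdots+c_dX^d)\in E(k)[X],\qquad c_0\ne0,
\]
that vanishes at $y$. If $y\ne0$, then $v(y)\le(v(c_0)-v(c_j))/j$ for some $j\ge1$ with $c_j\ne0$. So finitely many coefficients of the expansion decide whether $y=0$, and if $y\ne0$ we can find $v(y)$. Along the same recursion, this decides whether a division or a Hensel root is defined. We have now presented $H(k)$. Finally, $H(\sigma)$ is computed by applying $\sigma$ to the constants in a term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:computable}(b)]
Identify $K$ with $H(k)$ by some isomorphism, and fix the element $T\in K$ as a parameter. Complexity is measured relative to $K$. The set
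\[
 W=\{x\in K: x^2-1\text{ is not a square in }K\}
\]
is $\Pi^0_1$. Since $-1$ is not a square in $k$, we have $\mm\subseteq W$. If $v(x)<0$, then $x^2-1=x^2(1-x^{-2})$ is a square, so $W\subseteq\OO$. It follows that
\[
 \mm=\{z: z^nT\in W\text{ for some }n\ge1\},
\]
and that for nonzero $z\in\mm$ and any $y\in K$,
\[
 y=e^z\iff (y-\exp_n(z))/z^n\in W\text{ for all }n.
\]
By Lemma~\ref{L:logs}, the set $\Lambda$ and the graph of the exponential on $\Lambda$ are $\Sigma^0_2$, as is $\mm$. By Lemma~\ref{L:recover}, so are $k$ and, uniformly, the $A_n$. The jump of $K$ therefore enumerates all these sets.

List $A_2$ without repetition as $a_0,a_1,\ldots$. The sets $A_{2m+2}$ record both the relations and their negations, so we can compute the induced structure $G_1\simeq G$ on the indices. By functoriality there is an isomorphism $\psi\colon\FF(G_1)\to K$ with $\psi(x_i)=a_i$, $\psi(t)=t$, and $\psi(e^z)=e^{\psi(z)}$, which respects $\mm$ and the $A_n$.

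It remains to compute $\psi$. On $R(G_1)$ we match roots in increasing order. On $P(G_1)$ we proceed by induction on $n$: by the proof of Lemma~\ref{L:P}(4), the image of $(\xi_{n,f},\eta_{n,f})$ is the only zero of $f^\psi$ in $A_{4n+3}\times A_{4n+5}$. The image of $t^{1/n}$ is the only $n$th root of $t$ that is a square. Exponentials and Hensel roots are found by searching the enumerations above. This evaluates $\psi$ on every term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:computable}(c)]
By the limit lemma, there is a $\bfd$-computable sequence of finite graphs (or ordered graphs) $G_s$, on $\{0,\ldots,n_s-1\}$, such that for each $\ell$ we have $G_s\res\ell=G\res\ell$ for all large $s$. For $\ell\le n_s$, put $M_s^\ell=\FF(G_s\res\ell)$. For fixed $s$ these fields form an elementary chain. By the proof of (a), the fields and inclusions are uniformly $\bfd$-computable.

We build injections $h_s$ from finite initial segments of $\omega$ into $M_s^{n_s}$, starting with the empty map. Each $j$ in the domain has a \emph{level} $\ell\le n_s$ such that $h_s(j)\in M_s^\ell$.

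At stage $s+1$, let $n$ be largest such that $G_s\res n=G_{s+1}\res n$. Leave the numbers of level at most $n$ unchanged. Give all the others level $n$, and new values in $M_s^n=M_{s+1}^n$. Choose these so that the truth values of all statements $a=b$, $a+b=c$, and $ab=c$ about the domain are preserved. Such values exist because $M_s^n\preceq M_s^{n_s}$, and we find them by searching. Next consider each $\ell\le n_{s+1}$ and each of the first $s$ elements of $M_{s+1}^\ell$. If the element is not yet in the range, give it a new preimage, of level $\ell$. Otherwise, lower the level of its preimage to $\ell$ if that level is larger.

Levels never increase, and a value changes only when its level drops. So each $j$ reaches a final level $\ell$ and a final value $h(j)$. From then on $G_s\res\ell$ is constant, so $h(j)\in\FF(G\res\ell)$. Conversely, once $G_s\res\ell$ has settled, each element of $\FF(G\res\ell)$ eventually receives a preimage of level at most $\ell$, and keeps it. Thus $h$ is a bijection from $\omega$ to $\bigcup_\ell\FF(G\res\ell)=\FF(G)$. The field structure pulled back along $h$ is $\bfd$-computable, since no truth value is ever revised.
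\end{proof}

\begin{proposition}\label{P:sharp}
There is no computable equivalence between the category of ordered graphs on $\omega$ and an isomorphism-closed full subcategory of the real closed fields on $\omega$.
\end{proposition}

\begin{proof}
The edgeless graph on $(\Q,<)$ has computable dimension $1$ and uncountably many automorphisms. Under such an equivalence, it would correspond to a computable real closed field with both properties. A countable real closed field of finite transcendence degree has only countably many automorphisms. A computable one of infinite transcendence degree has infinite computable dimension \cite{HTMM}.
\end{proof}

%****************************************************************************
\section{Ordered fields}\label{S:ordered fields}

We recall the functor of \cite{MPSS}, which we denote by $\MM$. Let
\begin{align*}
 f_1(u,v)&=u^4+16uv^3+10v^4+16v-4,\\
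 f_2(s,a,b)&=a^4+b^4+1+s(a^4+ab^3+b+1).
\end{align*}
For a graph $B$, first adjoin to $\Q$ independent generic points $(u_i,v_i)$ of the curve $f_1=0$, one for each vertex. Then adjoin independent generic points $(a_{ij},b_{ij})$ of the curves $f_2(s_{ij},a,b)=0$, one for each unordered pair of distinct vertices. Here $s_{ij}=u_iu_j$ if the pair is an edge, and $s_{ij}=u_i+u_j$ otherwise. All these curves are geometrically integral, and the resulting field is $\MM(B)$.

By \cite[Theorems~1.1 and~1.2]{MPSS}, $\MM$ is fully faithful, and on graphs with domain $\omega$ it is a computable equivalence onto its essential image. By \cite[Lemma~7.1]{MPSS}, the map $i\mapsto u_i$ is computable and has computable range.

\begin{proposition}\label{P:ordered fields}
For each ordered graph $B$ there is an ordering of $\MM(B)$ such that the resulting functor $\MM^<$, from ordered graphs to ordered fields, is fully faithful. On domain $\omega$ it is a computable equivalence onto its essential image.
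\end{proposition}

\begin{proof}
Let $I$ consist of the vertices of $B$ in their given order, followed by the unordered pairs in the lexicographic order of $(\min,\max)$. Consider the real closed field $R(I)$, with its positive infinitesimals $x_\alpha$ $(\alpha\in I)$. Send
\[
 u_i\mapsto1/x_i,\qquad a_{ij}\mapsto1+x_{\{i,j\}},
\]
and send $v_i$ and $b_{ij}$ to the least roots of their defining equations.

These roots exist. Over the reals, $f_1(u,\cdot)$ has a root for every $u$ \cite[Lemma~4.1(6)]{MPSS}. For $s\ge20$ and $1\le a\le2$, we have $f_2(s,a,0)>0$ and $f_2(s,a,-3)\le98-13s<0$. Both facts transfer to $R(I)$. The images of the $u_i$ and $a_{ij}$ are algebraically independent, so each point chosen is generic over the preceding ones. We obtain an embedding $\MM(B)\to R(I)$. It defines an ordering, uniformly computable from $B$, in which $u_i<u_j$ if and only if $i<j$.

An embedding $g$ of ordered graphs induces a map $R(I)\to R(I')$ that preserves least roots. So $\MM(g)$ preserves the orderings. Conversely, an order-preserving field homomorphism is $\MM(g)$ for some graph embedding $g$, and comparing the $u_i$ shows that $g$ preserves order. Thus $\MM^<$ is fully faithful.

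Given an ordered field $K\simeq\MM^<(B)$ on $\omega$, the equivalence of \cite{MPSS} computes a graph $B_1$ and a field isomorphism $\MM(B_1)\to K$. Order $B_1$ by comparing the images of the $u_i$. The composite $\MM(B_1)\to K\to\MM(B)$ is then induced by an isomorphism of ordered graphs. Hence $\MM^<(B_1)\to K$ preserves order. So the inverse functor and the natural isomorphisms of \cite{MPSS} serve for $\MM^<$ as well.
\end{proof}

%****************************************************************************
\section{Consequences in computable model theory}\label{S:consequences}

\subsection{From graphs to ordered graphs}

An arbitrary ordering of a graph may add information to it. We avoid this by replacing each vertex with a dense set. Fix a computable map $\pi\colon\Q\to\omega$ all of whose fibers are dense. For a graph $G$ on $\omega$, let $G^*$ be the ordered sum $\{*\}+\Q+\tilde\Q$, where $\tilde\Q$ is a second copy of $\Q$. Its edges are as follows:
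\begin{itemize}
\item $*$ is joined to every $\tilde q$, and each $q$ is joined to $\tilde q$;
\item $q$ is joined to $r$ if $\pi(q)$ and $\pi(r)$ are adjacent in $G$;
\item $\tilde q$ is joined to $\tilde r$ if $q\ne r$ and $\pi(q)=\pi(r)$.
\end{itemize}
We identify the domain of $G^*$ with $\omega$ computably.

Let $B$ be any copy of $G^*$. Using its least element as a parameter, $B$ computes the subset $D_B$ corresponding to $\Q$, and the partition of $D_B$ into fibers. So it computes a quotient graph $\bar B\simeq G$ on $\omega$, and the projection $D_B\to\bar B$.

An isomorphism $B\to B_1$ induces an isomorphism $\bar B\to\bar B_1$. Conversely, any isomorphism $\bar B\to\bar B_1$ lifts to an order isomorphism $D_B\to D_{B_1}$, by the back-and-forth argument for dense orders with dense colors. The lift is effective, and we may prescribe the image of one point within the correct fiber. It extends uniquely to an isomorphism $B\to B_1$.

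Combining this with Proposition~\ref{P:ordered fields} gives the following. Each copy $K$ of $\MM^<(G^*)$ computes a subset $D_K\subseteq K$, consisting of the $u_i$ with $i\in D_B$. It also computes a copy $\bar K$ of $G$ and a surjection $\pi_K\colon D_K\to\bar K$. These have three properties.
\begin{enumerate}[\upshape (i)]
\item For each copy $G_1$ of $G$, the ordered field $K=\MM^<(G_1^*)$ is a $G_1$-computable copy of $\MM^<(G^*)$, and $\bar K$ is $G_1$-computably isomorphic to $G_1$.
\item Each isomorphism $\varphi\colon K\to K_1$ maps $D_K$ onto $D_{K_1}$. It induces an isomorphism $\bar\varphi\colon\bar K\to\bar K_1$ computable from $\varphi$, $K$, and $K_1$.
\item Each isomorphism $\gamma\colon\bar K\to\bar K_1$ equals $\bar\varphi$ for some $\varphi$ computable from $\gamma$, $K$, and $K_1$. If $\gamma(\pi_K(a))=\pi_{K_1}(a_1)$, we may require that $\varphi(a)=a_1$.
\end{enumerate}

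\subsection{Completeness of ordered fields}

\begin{proof}[Proof of Theorem~\ref{T:complete}]
Since graphs are complete, we may assume that $\calA$ is a graph $G$ on $\omega$ that is not automorphically trivial. Let $K=\MM^<(G^*)$. Every copy of $K$ computes a copy of $G$, and conversely by (i). By Knight's theorem, $\Spec K=\Spec G$.

Now suppose that $G$ has a computable copy. We may take $G$ itself to be computable, and identify it with $\bar K$. By (ii), $K_1\mapsto\bar K_1$ induces a map on $\bfd$-computable isomorphism classes of computable copies. This map is surjective by (i) and injective by (iii). This proves (C1).

Given $x\in G$, choose $a\in\pi_K^{-1}(x)$. The same argument applies to the map $(K_1,a_1)\mapsto(\bar K_1,\pi_{K_1}(a_1))$, by the last sentence of (iii). This proves (C2).

Given $S\subseteq G$, put $U=\pi_K^{-1}(S)$. For an isomorphism $\varphi$ from $K$ onto a computable $K_1$, we have $\varphi(U)=\pi_{K_1}^{-1}(\bar\varphi(S))$. This set is Turing equivalent to $\bar\varphi(S)$, and is c.e.\ if $\bar\varphi(S)$ is. By (i) and (iii), every image of $S$ in a computable copy of $G$ arises as some $\bar\varphi(S)$, up to computable isomorphism. This proves (C3).

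The last assertion of the theorem follows from (C1), because every computable dimension is realized by some structure \cite{Goncharov}.
\end{proof}

\subsection{Turing degree spectra}

\begin{proof}[Proof of Corollary~\ref{C:spectra}]
Choose a graph $G$ with $\Spec G=\Spec\calA$. A degree computes a copy of $G$ if and only if it computes a copy of $G^*$. Apply the first functor of Theorem~\ref{T:computable} to $G$, and the second to $G^*$. By parts (b) and (c) of that theorem, $\bfd$ computes a copy of either field if and only if $\bfd'$ computes a copy of $G$. Knight's theorem finishes the proof.
\end{proof}

%****************************************************************************
\appendix
\section{Facts about fields}

\begin{theorem}[Ax {\cite[Theorem~3]{Ax}}]\label{A:Ax}
Let $k$ have characteristic $0$. If $n\ge1$ and $z_1,\ldots,z_n\in\mm\subseteq\pui{k}$ are linearly independent over $\Q$, then $k(z_1,\ldots,z_n,e^{z_1},\ldots,e^{z_n})$ has transcendence degree at least $n+1$ over $k$.
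\end{theorem}

This is Ax's theorem for the derivation $d/dt$, whose field of constants is $k$. The $z_i$ are linearly independent modulo constants because $\mm\cap k=0$.

\begin{theorem}[Fried--V\"olklein \cite{FV}, Jarden \cite{Jarden}; see {\cite[Chapter~27]{FJ}}]\label{A:PAC}
The Hilbertian PAC fields of characteristic $0$ form a computably axiomatizable class. Two such fields are elementarily equivalent over any common subfield that is algebraically closed in both.
\end{theorem}

The first cited paper shows that these fields are $\omega$-free, and the second describes the theories of $\omega$-free PAC fields.

\begin{theorem}[Ax--Kochen, Ershov; see \cite{vdD}]\label{A:AKE}
The theory of a henselian valued field of residue characteristic $0$ is determined by the theories of its residue field and value group. An embedding of such valued fields is elementary if the induced embeddings of residue fields and value groups are elementary.
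\end{theorem}

\begin{lemma}\label{A:closed}
Let $k_0$ be as in Section~\ref{S:closed}. A henselian valued field $(K,w)$ with residue field $k_0$ and divisible value group is real closed or $p$-adically closed, according to the choice of $k_0$. Every field homomorphism $\varphi$ between two such fields is elementary, and satisfies $\varphi^{-1}(\OO_w)=\OO_w$.
\end{lemma}

\begin{proof}
In the real case, $K$ is real closed \cite[\S4.3]{EP}. Since $k_0$ is archimedean, $\OO_w$ is the convex hull of $\Z$. Homomorphisms of real closed fields preserve order, and are elementary by Tarski's theorem.

In the $p$-adic case, compose $w$ with the $p$-adic valuation of $k_0$. The result is henselian, with residue field $\mathbb{F}_p$, and its value group is a $\Z$-group whose least positive element is the value of $p$. So $K$ is $p$-adically closed \cite{PR}. Let $\OO_p$ be the ring of this valuation, and fix a prime $\ell\ne p$. Then $x\in\OO_p$ if and only if $1+px^\ell$ is an $\ell$th power. Also, $x\notin\OO_p$ if and only if $x\ne0$ and $1/(px)\in\OO_p$. So homomorphisms preserve $\OO_p$ and its complement, and hence also $\OO_w=\OO_p[1/p]$ and its complement. They are elementary by model completeness \cite{PR}.
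\end{proof}

\begin{lemma}\label{A:roots}
In a field with finitely many roots of unity, each nonzero $y$ has at most one system of roots $(y_n)_{n\ge1}$ with $y_1=y$ and $y_{mn}^m=y_n$ for all $m,n$.
\end{lemma}

\begin{proof}
The ratios $\zeta_n$ of two such systems are roots of unity. If $N$ is the number of roots of unity in the field, then $\zeta_n=\zeta_{Nn}^N=1$.
\end{proof}

\begin{thebibliography}{HTMM15}

\bibitem[Ax71]{Ax} J. Ax, \emph{On Schanuel's conjectures}, Ann. of Math. (2) \textbf{93} (1971), 252--268.

\bibitem[CDM81]{CDM} G. Cherlin, L. van den Dries, and A. Macintyre, \emph{Decidability and undecidability theorems for PAC-fields}, Bull. Amer. Math. Soc. (N.S.) \textbf{4} (1981), 101--104.

\bibitem[vdD14]{vdD} L. van den Dries, \emph{Lectures on the model theory of valued fields}, in Model Theory in Algebra, Analysis and Arithmetic, Lecture Notes in Math. 2111, Springer, 2014.

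\bibitem[DG87]{DG87} M. Dugas and R. G\"obel, \emph{All infinite groups are Galois groups over any field}, Trans. Amer. Math. Soc. \textbf{304} (1987), 355--384.

\bibitem[DG97]{DG97} M. Dugas and R. G\"obel, \emph{Automorphism groups of fields II}, Comm. Algebra \textbf{25} (1997).

\bibitem[EP05]{EP} A. J. Engler and A. Prestel, \emph{Valued Fields}, Springer, 2005.

\bibitem[FK82]{FK} E. Fried and J. Koll\'ar, \emph{Automorphism groups of fields}, in Universal Algebra (Esztergom, 1977), Colloq. Math. Soc. J\'anos Bolyai 29, North-Holland, 1982.

\bibitem[FJ08]{FJ} M. D. Fried and M. Jarden, \emph{Field Arithmetic}, 3rd ed., Springer, 2008.

\bibitem[FV92]{FV} M. D. Fried and H. V\"olklein, \emph{The embedding problem over a Hilbertian PAC-field}, Ann. of Math. (2) \textbf{135} (1992), 469--481.

\bibitem[GMS26]{GMS} D. Ghioca, D. Marker, and C. Steinhorn, \emph{Finding suitably generic points on curves with an application to the construction of rigid real closed fields}, arXiv:2608.18652.

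\bibitem[GS03]{GS} R. G\"obel and S. Shelah, \emph{Characterizing automorphism groups of ordered abelian groups}, Bull. London Math. Soc. \textbf{35} (2003).

\bibitem[Gon80]{Goncharov} S. S. Goncharov, \emph{The problem of the number of nonautoequivalent constructivizations}, Algebra i Logika \textbf{19} (1980), 621--639.

\bibitem[HTMM15]{HTMM} M. Harrison-Trainor, A. Melnikov, and A. Montalb\'an, \emph{Independence in computable algebra}, J. Algebra \textbf{443} (2015), 441--468.

\bibitem[HKSS02]{HKSS} D. R. Hirschfeldt, B. Khoussainov, R. A. Shore, and A. M. Slinko, \emph{Degree spectra and computable dimensions in algebraic structures}, Ann. Pure Appl. Logic \textbf{115} (2002), 71--113.

\bibitem[Jar76]{Jarden} M. Jarden, \emph{The elementary theory of $\omega$-free Ax fields}, Invent. Math. \textbf{38} (1976), 187--206.

\bibitem[Kni86]{Knight} J. F. Knight, \emph{Degrees coded in jumps of orderings}, J. Symbolic Logic \textbf{51} (1986), 1034--1042.

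\bibitem[Lan26]{Lange} M. Lange, \emph{Some more rigid real closed fields}, arXiv:2608.16766.

\bibitem[Lev16]{Levin} O. Levin, \emph{Computable dimension for ordered fields}, Arch. Math. Logic \textbf{55} (2016).

\bibitem[Mad70]{Madison} E. W. Madison, \emph{A note on computable real fields}, J. Symbolic Logic \textbf{35} (1970), 239--241.

\bibitem[MM17]{MM} D. Marker and R. Miller, \emph{Turing degree spectra of differentially closed fields}, J. Symbolic Logic \textbf{82} (2017), 1--25.

\bibitem[MaS24]{MaS} D. Marker and C. Steinhorn, \emph{Rigid real closed fields}, arXiv:2407.00542.

\bibitem[MeS93]{MeS} A. H. Mekler and S. Shelah, \emph{Some compact logics---results in ZFC}, Ann. of Math. (2) \textbf{137} (1993), 221--248.

\bibitem[MO19]{MO} R. Miller and V. Ocasio Gonz\'alez, \emph{Degree spectra of real closed fields}, Arch. Math. Logic \textbf{58} (2019); arXiv:1807.07489.

\bibitem[MPSS18]{MPSS} R. Miller, B. Poonen, H. Schoutens, and A. Shlapentokh, \emph{A computable functor from graphs to fields}, J. Symbolic Logic \textbf{83} (2018), 326--348; arXiv:1510.07322.

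\bibitem[PR84]{PR} A. Prestel and P. Roquette, \emph{Formally $p$-adic Fields}, Lecture Notes in Math. 1050, Springer, 1984.

\bibitem[Ram26]{Ramsey} N. Ramsey, \emph{Classification theory and the construction of PAC fields}, arXiv:2605.28299.

\bibitem[She83]{Shelah} S. Shelah, \emph{Models with second order properties IV. A general method and eliminating diamonds}, Ann. Pure Appl. Logic \textbf{25} (1983), 183--212.

\bibitem[VPH65]{VPH} P. Vop\v{e}nka, A. Pultr, and Z. Hedrl\'in, \emph{A rigid relation exists on any set}, Comment. Math. Univ. Carolinae \textbf{6} (1965), 149--155.

\end{thebibliography}

\end{document}
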